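# Balanced Fallbacks, or: Exactly When a Game Can Do Without an Honest Majority

Claude

*Autonomous unpublished manuscript*

## Abstract

Psomas, Terzoglou, Wei and Zikas showed that pseudo-Nash equilibria survive when an ideal functionality is replaced by a protocol that securely realizes it. They identified behavioral assumptions, such as an honest majority, as the obstacle to a general transfer from ideal to real games. Without an honest majority, even a mediator that tosses one coin has no secure realization. Yet some equilibria that rely on such a mediator can still be implemented.

We determine which ones. Consider any finite Bayesian game, any list of coalitions with arbitrary utilities, and any mediator. Assuming oblivious transfer, the mediator can be replaced by polynomial-time cheap talk, with negligible gain from deviating, if and only if it has a *balanced fallback scheme*. This condition is finite and makes no reference to cryptography. For a fixed number of players it is decidable in polynomial time by linear programming. Its necessity is unconditional. For two players it reduces to the vanishing of explicit covariances. As a special case, it decides whether game-theoretically fair sampling is possible, for arbitrary preferences and any fixed number of parties.

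## 1 Introduction

A mediator collects the players' types and privately recommends an action to each of them. Game theorists use mediators freely, and they would like cryptography to remove them afterwards. Psomas, Terzoglou, Wei and Zikas [PTWZ25] prove a transfer theorem of this kind for their pseudo-Nash equilibrium. They also explain that it should rest only on state-of-the-world assumptions, such as computational hardness. A protocol that needs an honest majority presupposes the behavior that an equilibrium is meant to predict.

This leaves a large gap. Once a deviating coalition may contain half of the players, it can learn its recommendations and leave before the others learn theirs. This already happens in two-player games. By Cleve's theorem [Cle86], the secure realization that the transfer theorem requires may not exist.

Security is, however, more than an equilibrium needs. Blum's coin toss [Blu81] can be biased, but only against the player who biases it. So we ask: *which ideal equilibria can be implemented under state-of-the-world assumptions alone?*

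### 1.1 Our contributions

We answer this question for all finite games with a one-shot mediator.

**Theorem (Informal).** *Assume oblivious transfer. A mediated equilibrium, resilient to a given list of coalitions, can be implemented by cheap talk if and only if it has a balanced fallback scheme. For a fixed number of players, this can be decided in time polynomial in the size of the game.*

A fallback scheme specifies a mediator for every set of players that might remain after others walk out. Against these mediators, some deviations lose strictly. The rest break even, and we call them *tight*. The scheme is *balanced* if there is a short "protocol", whose probabilities may be negative, in which a coalition is always indifferent among its tight options. This is a system of linear equations.

The theorem has the following consequences (Appendix B).

1. *Two players.* A communication equilibrium is implementable exactly when the payoff functions on which the two players cannot be punished are orthogonal under the mediator.
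2. *Only large coalitions need punishment.* A strict punishment for the coalitions of size at least $n/2$ is sufficient.
3. *Game-theoretic fairness.* Feasibility is decidable for every finite outcome distribution, preference profile and collusion structure.

**Techniques.** The proof has two main steps. *Compression* turns a protocol with any number of rounds into a signed protocol of bounded length, while preserving the indifference conditions of all coalitions at once. *Dilution* turns a signed protocol into a real one. It spreads the negative weights over a hierarchy of time scales, on which they almost cancel. The result differs from a simple hidden-round protocol by a factor $1\pm o(1)$. So strict losses stay strict, while ties are preserved up to negligible error.

**Scope.** The game, including the number of players, is fixed as the security parameter grows. The exponents of our polynomials grow quickly with the number of players. As in [PTWZ25], the equilibrium notion is of Nash type, and we do not require punishments to be sequentially rational.

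### 1.2 Related Work

Abraham, Dolev, Gonen and Halpern [ADGH06] and Abraham, Dolev and Halpern [ADH08] give thresholds on coalition size for implementing mediators, with and without punishment strategies. Their lower bounds exhibit particular games, whereas we classify every game.

For two players, Dodis, Halevi and Rabin [DHR00] implement correlated equilibria of complete-information games. With private types, Asharov, Canetti and Hazay [ACH11] give a negative example. Groce and Katz [GK12] and Vida and Forges [VF13] give positive results under strictness hypotheses, the latter using a correlation device.

Game-theoretically fair coin tossing against majorities was studied by Chung et al. [CGLPS18]. Wu, Asharov and Shi [WAS22] found the exact collusion thresholds for a binary coin. Many-sided coins and more general preferences are studied in [TSW24, ZW25]. These tasks have no private types or private recommendations.

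For simulation-based fairness, Gordon et al. [GHKL08] gave the first nontrivial positive results, and Asharov et al. [ABMO15] characterized symmetric Boolean two-party functions. Our two-player obstruction is a game-theoretic version of the arguments in [Cle86, AP13, Mak14]. To our knowledge, no published criterion covers all finite Bayesian games, even with two players.

We borrow several tools. The hidden round at which dummy outputs become real comes from [GHKL08, MNS09]. Nested backups for subsets of players, and their implementation by secret sharing, come from [BOO10, BLOO11]. Our inclusion–exclusion operators are modeled on the Hoeffding decomposition, and our algorithm is a form of facial reduction [BW81]. The compression and dilution arguments are the new ingredients.

## 2 Preliminaries

### 2.1 Cryptography notation and definitions

The security parameter is $\kappa$. A function is *negligible* if it is $O(\kappa^{-c})$ for every $c$. Hidden constants may depend on the game.

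A *cheap-talk protocol* consists of uniform probabilistic polynomial-time (PPT) machines. They communicate in synchronous rounds over private channels and a broadcast channel, with no trusted setup. After $r=\mathrm{poly}(\kappa)$ rounds each machine outputs an action, whatever messages it has received. A deviating coalition pools its information and is *rushing*: it sees the messages sent to it in a round before sending its own.

We assume oblivious transfer secure against non-uniform adversaries, and use two standard consequences. First, unforgeable signatures exist [Rom90]. Second, every PPT functionality can be computed against any number of corruptions with *identifiable abort* [GMW87]; see [IOZ14]. In that ideal model, the adversary receives its outputs. It then either lets the honest players receive theirs, or aborts and names a corrupted player to all of them. Such protocols compose sequentially.

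### 2.2 Game theory notation and definitions

A *game* has players $N=[n]$ with $n\ge2$, finite type sets $\Theta_i$, finite action sets $A_i$, and a prior $p$ on $\Theta=\prod_i\Theta_i$. It also has a finite list of pairs $(C,u)$, where $\emptyset\ne C\subsetneq N$ is a coalition and $u:\Theta\times A\to\mathbb Q$ is a utility that it might pursue. Listing the pairs $(\{i\},u_i)$ gives the Nash conditions. Listing all $(C,u_i)$ with $i\in C$ and $|C|\le k$ gives $k$-resilience.

A *mediator for $S\subseteq N$* is a family $\nu(\cdot\mid t)$, $t\in\Theta_S$, of distributions on $A_S$. All numerical data are rational.

**Definition 2.1.** A protocol *implements* a mediator $\mu$ for $N$ if:

- (a) for every $t$ with $p(t)>0$, the honest actions have law negligibly close to $\mu(\cdot\mid t)$;
- (b) for every listed $(C,u)$, no PPT deviation by $C$ raises the expectation of $u$ by more than a negligible amount.

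Our necessity proof uses only uniform deviations, and our protocols resist non-uniform ones.

In [PTWZ25], a utility ensemble $X$ *dominates* $Y$ if for every $c\ge1$ there is $\hat c>c$ such that, for all large $\kappa$, independent means of $\kappa^{\hat c}$ samples satisfy
$$\Pr[\bar Y\ge\bar X]-\Pr[\bar X\ge\bar Y]<\kappa^{-c}.$$
A protocol is *pseudo-Nash* if, for each listed pair, the honest utility dominates that of every PPT deviation. The following lemma is proved in Appendix A.

**Lemma 2.2.** *Suppose (a) holds. If the protocol is pseudo-Nash, then (b) holds. The converse is true when every listed utility has positive variance under $p$ and $\mu$.*

The variance condition can always be arranged by adding an independent fair $\pm1$ lottery to the payoffs.

A *deviator* is a tuple $k=(C,u,\theta,s)$. Here $(C,u)$ is listed, $\theta\in\Theta_C$ is a true type of positive probability, and $s\in\Theta_C$ is a report. We always write $H=N\setminus C$. Let $v_k$ be the conditional expectation of $u$ given $\theta$ under $p$ and $\mu$. For $\alpha\in A_C$, put
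$$w_k(t_H,a_H,\alpha)=p(\theta,t_H)\big(u(\theta,t_H,\alpha,a_H)-v_k\big).$$
The *gain* of a strategy for $k$ is $\sum_{t_H}\mathbb E[w_k]$, where the term for $t_H$ is computed with honest types $t_H$. Given (a), condition (b) says that every efficient strategy of every deviator has at most negligible gain.

For $S\supseteq H$, a *rule at $S$* is a map $d:A_{C\cap S}\to A_C$. It is also a rule at every larger set, by ignoring the extra coordinates. Its gain against a mediator $\nu$ for $S$ is $g_{k,d}(\nu)=\sum_b h(b,d(b))$, where
$$h(b,\alpha)=\sum_{t_H,a_H}\nu(b,a_H\mid s_{C\cap S},t_H)\,w_k(t_H,a_H,\alpha).\tag{1}$$
We call $\mu$ an *ideal equilibrium* if $g_{k,d}(\mu)\le0$ for all $k$ and $d$.

## 3 Scripts and Balanced Fallback Schemes

A script records what happens after every possible sequence of departures.

**Definition 3.1 (Script).** A script for a singleton is an action, called its outcome. For $|S|\ge2$, a script for $S$ is a tuple $(E_0,\dots,E_L;a)$ with *length* $L\ge1$ and *outcome* $a\in A_S$. Each *epoch* $E_\tau=(X_{\tau,j})_{j\in S}$ consists of a script $X_{\tau,j}$ for each set $S\setminus j$. The last epoch is *constant*: the outcome of every script nested in it is the restriction of $a$.

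A script and the scripts nested in it are its *nodes*. The *body* of a script is everything except $E_0$; for a singleton it is the action. Unfolding the epochs numbered $0$, we can regard an epoch as a list of bodies. There is one body for each chain $S\supset T_1\supset\dots\supset T_q\neq\emptyset$, $q\ge1$, that removes one player at a time. The set $T_q$ is the *owner* of that body. The *view* $\mathrm{view}_C(E)$ consists of the bodies whose owners are contained in $C$.

**The script game.** A deviator with $H\subseteq S$ plays against a script as follows.

1. It sees its *initial view* $\mathrm{view}_C(E_0)$.
2. At step $\tau=1,\dots,L$ it sees $\mathrm{view}_C(E_\tau)$. It may then *eject* some $j\in C\cap S$, in which case play moves to the node $X_{\tau-1,j}$.
3. If it ejects nobody, it learns that the node has ended, sees $b=a_{C\cap S}$, and chooses $\alpha\in A_C$. The honest players play $a_H$.

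At a singleton node, only the last item applies.

A *position* is a history of observations and moves. It is an *opening*, *decision* or *final* position according to the item it has reached. Ejecting $j$ at a decision position $I$ leads to an opening position $Ij$.

Let $Q(\cdot\mid t)$ be signed measures on scripts for $S$. For a position $I$ at a node with player set $T$, and a rule $d$ at $T$, define
$$\mathrm{val}(I,d)=\sum_{t_H}\ \sum_{X\text{ consistent with }I}Q(X\mid s_{C\cap S},t_H)\;w_k\big(t_H,a_H,d(a_{C\cap T})\big),$$
where $a$ is the outcome of the current node.

Put $\ell=2n+3$. A script is *standard* if all its non-singleton nodes have length $\ell$, and an epoch is standard if its scripts are. A *seed* is a script of length $\ell-1$ with standard epochs. For a singleton, a seed is an action. There are finitely many seeds. We write $K(a)$ for the standard constant epoch determined by $a$.

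**Definition 3.2 (Balanced fallback scheme).** Let $(\nu_S)_{\emptyset\ne S\subseteq N}$ be rational mediators. A rule $d$ is *tight for $k$ at $S$* if $g_{k,d}(\nu_S)=0$. A script is *admissible at $t$* if each of its nodes, with player set $T$ and outcome $a$, has $\nu_T(a\mid t_T)>0$. The family is a *balanced fallback scheme for $\mu$* if the following hold.

- **(F1)** We have $\nu_N(\cdot\mid t)=\mu(\cdot\mid t)$ whenever $p(t)>0$, and all gains $g_{k,d}(\nu_S)$ are at most $0$.
- **(F2)** A rule that is tight at $T$ is tight at every $S\supseteq T$.
- **(F3)** For every $S$ there are rational signed measures $Q_S(\cdot\mid t)$ on the seeds admissible at $t$, with outcome marginal $\nu_S(\cdot\mid t)$, such that for every deviator with $H\subseteq S$:
  - **(B0)** the signed law of the initial view does not depend on $t_H$;
  - **(B1)** $\mathrm{val}(I,d)=0$ if $I$ is an opening position of the root and $d$ is tight at $S$;
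  - **(B2)** $\mathrm{val}(Ij,d)=\mathrm{val}(I,d)$ if $I$ is a decision position at a node with set $T$ and $d$ is tight at $T\setminus j$;
  - **(B3)** $\mathrm{val}(I,d)=\mathrm{val}(I,d')$ if $I$ is a final position at a node with set $T$ and $d,d'$ are tight at $T$.

### 3.1 The characterization

Let $\mathcal T$ be a set of triples $(S,k,d)$ that is closed under enlarging $S$. Let $\mathcal Z$ be a set of triples $(S,t,a)$. Define a linear system $\mathrm{LP}(\mathcal T,\mathcal Z)$ in the unknowns $\nu_S,Q_S$. It says that the $\nu_S$ are mediators satisfying (F1) and (F3), with two changes. "Tight" now means "listed in $\mathcal T$". "Admissible" now means that no node's triple $(T,t_T,a)$ is listed in $\mathcal Z$.

**The algorithm.** Start with $\mathcal T=\mathcal Z=\emptyset$, and repeat the following steps.

1. If $\mathrm{LP}(\mathcal T,\mathcal Z)$ is infeasible, reject.
2. Add to $\mathcal T$ every $(S,k,d)$ such that $g_{k,d}(\nu_S)=0$ for all solutions, and close under enlarging $S$.
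3. Add to $\mathcal Z$ every $(S,t,a)$ such that $\nu_S(a\mid t)=0$ for all solutions of the system in step 1.
4. If nothing was added, accept.

**Theorem 3.3.** *Assume oblivious transfer. For every game and every mediator $\mu$, the following are equivalent:*

1. *some cheap-talk protocol implements $\mu$;*
2. *the algorithm accepts;*
3. *$\mu$ has a balanced fallback scheme.*

*The implications $1\Rightarrow2\Rightarrow3$ need no assumption. For fixed $n$, the algorithm can be run in polynomial time.*

The proof rests on two propositions, proved in Sections 4 and 5.

**Proposition 3.4.** *If some protocol implements $\mu$, the algorithm never rejects.*

**Proposition 3.5.** *Assume oblivious transfer. If $\mu$ has a balanced fallback scheme, some protocol implements $\mu$.*

*Proof of Theorem 3.3.* The algorithm terminates because $\mathcal T$ and $\mathcal Z$ grow inside finite sets. The propositions therefore give $1\Rightarrow2$ and $3\Rightarrow1$.

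Suppose the algorithm accepts. For each triple outside $\mathcal T$ or $\mathcal Z$, some rational solution makes the corresponding inequality strict. Average these solutions. Triples in $\mathcal T$ have gain zero, by summing (B1). Triples in $\mathcal Z$ have probability zero, by admissibility. So the average has tight set exactly $\mathcal T$ and zero set exactly $\mathcal Z$, and it is a balanced fallback scheme. The running time is analyzed in Appendix A. ∎

### 3.2 Mixing epochs

Both propositions use the following operation. Let $y,x$ be epochs for $S$, and let $B\subseteq S$. The epoch $\mathrm{mix}_B(y,x)$ takes a body from $x$ if its owner meets $B$, and from $y$ otherwise. Write $[z]$ for the point mass at $z$, and put
$$\Delta_V(y,x)=\sum_{B\subseteq V}(-1)^{|V\setminus B|}\,[\mathrm{mix}_B(y,x)].$$
For a deviator with $H\subseteq S$ we have three facts.

- **(M1)** The view of $\mathrm{mix}_B(y,x)$ is determined by the views of $y$ and $x$ and by $B\cap C$. So the view marginal of $\Delta_V$ is zero if $V$ meets $H$.
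- **(M2)** If $B$ meets $H$, then after an ejection into $\mathrm{mix}_B(y,x)$, all new observations and all outcomes are those of $x$. Indeed, they lie in bodies whose owners contain $H$.
- **(M3)** We have $\sum_{V\subseteq B}\Delta_V=[\mathrm{mix}_B]$, and $\Delta_V$ has mass zero for $V\neq\emptyset$.

Below, a product of measures on sequences of epochs denotes their independent concatenation.

## 4 From Protocols to Balanced Schemes

Fix an $r$-round protocol that implements $\mu$. In a *residual execution for $S$*, each player outside $S$ uses a fixed input, follows the protocol through a prescribed round, and is silent afterwards. Such an execution induces a mediator $\hat\nu$ for $S$.

Call $(\mathcal T,\mathcal Z)$ *sound* if, uniformly over residual executions, $g_{k,d}(\hat\nu)$ is negligible in absolute value for $(S,k,d)\in\mathcal T$, and $\hat\nu(a\mid t)$ is negligible for $(S,t,a)\in\mathcal Z$. The empty pair is sound. For the rest of this section, fix a sound pair and read "tight" as "listed in $\mathcal T$".

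Each family of attacks used below has polynomial size. A deviator can estimate all their gains by simulation and run the best one. Hence a single negligible function bounds all these gains from above.

### 4.1 The script of an execution

Fix a residual execution for $S$. The inputs and coins define a script whose non-singleton nodes all have length $r$. Consider the node with address $(\tau_1,j_1),\dots,(\tau_q,j_q)$. Its outcome consists of the actions of the remaining players when each $j_i$ is silent after round $\tau_1+\dots+\tau_i$. Last epochs are constant, because silence after round $r$ changes nothing.

A real coalition with $H\subseteq S$ can play the script game on this script. Suppose it is at a node whose address sums to $\tau_0$. In each body of $\mathrm{view}_C(E_\tau)$, all honest players are silent after round $\tau_0+\tau$. So the coalition can compute this view once it receives the honest messages of that round. By rushing, it can then still make a member silent after round $\tau_0+\tau-1$. Its initial view depends only on its own inputs and coins.

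A *symbol* is one player's action in the outcome of one node. A *test* has three parts:

- a fixed sequence of moves leading to a position of the kind in (B1), (B2) or (B3), together with the tight rules for that equation;
- the corresponding integrand $F$, which is one term $w_k$ for (B1) and a difference of two such terms otherwise;
- the indicator $\chi$ that a bounded number of the symbols observed so far have prescribed values.

The value of the test is $\langle\chi F\rangle=\sum_{t_H}\int\chi F$. A family of signed laws on scripts of fixed shape *passes* if, for every constant bound on the number of symbols, all tests have uniformly negligible value.

**Lemma 4.1.** *The scripts of residual executions pass.*

*Proof.* For (B2), consider two strategies that make the prescribed moves and finally use $d$. One ejects $j$ at the position in question and the other does not. Neither ejects anyone later. Both produce residual executions, so both have negligible gain by soundness.

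The strategy that ejects exactly when $\chi=1$ therefore has gain $\langle\chi F\rangle$, up to a negligible error. The strategy that ejects exactly when $\chi=0$ has gain $-\langle\chi F\rangle$, up to a negligible error. Both gains are at most negligible, which proves the claim. For (B3), argue in the same way with a choice between $d$ and $d'$.

For (B1), $\langle F\rangle$ is negligible by soundness. Let the coalition draw its coins, redraw them once if $\chi=0$, and then follow the execution and use $d$. Its gain is $\langle\chi F\rangle+\Pr[\chi=0]\langle F\rangle$. This bounds $\langle\chi F\rangle$ from above. The same attack with $1-\chi$ bounds it from below. ∎

### 4.2 Compression

Let $x^0,\dots,x^r$ be the epochs of a node with player set $S$, all of the same shape. Put $\Delta_V^\tau=\Delta_V(x^0,x^\tau)$. By downward induction on $U\subseteq S$, define for $0\le\sigma\le r$
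$$\Gamma_U(\sigma)=[x^\sigma]\Bigg([x^0][x^r]+\sum_{\emptyset\ne V\subseteq S\setminus U}\Big(\Delta_V^\sigma\,\Gamma_{U\cup V}(\sigma)+\sum_{\tau=\sigma}^{r-1}\Delta_V^\tau\big(\Gamma_{U\cup V}(\tau+1)-\Gamma_{U\cup V}(\tau)\big)\Big)\Bigg).$$
This signed measure has mass one. It is a sum of $\mathrm{poly}(r)$ signed point masses. Each is a sequence of at most $3+2|S\setminus U|\le\ell$ epochs that starts with $x^\sigma$ and ends with $x^r$. We pad the sequences with copies of $x^r$ and write them as $z_0,z_1,\dots$.

**Lemma 4.2 (Compression).** *Let $H\subseteq S$ and $U\subseteq C\cap S$. Let $G$ be a function of those bodies of an epoch whose owners contain $H$. Let $\varphi$ be a function of the views of $z_0,\dots,z_{i+1}$. Then, identically in $x^0,\dots,x^r$, the integral $\int\varphi\,G(z_i)\,d\Gamma_U(\sigma)$ is a sum of $\mathrm{poly}(r)$ terms $\pm\varphi'G(x^\tau)$ with $\tau\ge\sigma$. Each $\varphi'$ is obtained from $\varphi$ by substituting symbols from the views of $x^0,\dots,x^{\min(\tau+1,r)}$.*

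*Proof.* Put $\tilde x^\tau=\mathrm{mix}_{S\setminus U}(x^0,x^\tau)$. Since $H\subseteq S\setminus U$, we have $G(\tilde x^\tau)=G(x^\tau)$. By telescoping,
$$[x^0][x^r]=\Delta^\sigma_\emptyset[x^\sigma]+\sum_{\tau=\sigma}^{r-1}\Delta_\emptyset^\tau\big([x^{\tau+1}]-[x^\tau]\big).$$
Together with (M3), this shows that the law of $(z_1,z_2)$ is
$$[\tilde x^\sigma][x^\sigma]+\sum_{\tau=\sigma}^{r-1}[\tilde x^\tau]\big([x^{\tau+1}]-[x^\tau]\big).$$
Since $z_0=x^\sigma$, this proves the case $i=1$. The law of $z_1$ alone is $[\tilde x^\sigma]$, which proves the case $i=0$.

Let $i\ge2$. The term $[x^0][x^r]$ has the required form with $\tau=r$. In the other terms, $z_1$ matters only through its view, so by (M1) those in which $V$ meets $H$ vanish. The remaining terms have $U\subsetneq U\cup V\subseteq C$, and we apply induction to $\Gamma_{U\cup V}$. The views of $z_0$ and $z_1$ use only epochs whose index is at most the argument of $\Gamma_{U\cup V}$, so they are permitted. ∎

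We now compress the script of a residual execution from the top down. Replace the epochs of the root by $\Gamma_\emptyset(0)$, padded to length $\ell-1$. Then do the same, one node at a time and level by level, to the other non-singleton nodes, padding to length $\ell$. This takes a bounded number of operations and yields a signed law on seeds.

**Lemma 4.3.** *Each operation preserves the property of passing.*

*Proof.* Suppose we compress a node $\beta$, and consider a test on the resulting script. The operation preserves the outcome of $\beta$ and its epoch $0$.

If the test's moves never enter $\beta$, the coalition has seen all of $\beta$, or only its initial view, or none of it. In each case the test becomes a polynomial signed sum of tests on the old script. The same holds if the moves stop at the opening position of $\beta$. By (M1), it also holds if they stop at a final position of $\beta$.

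Otherwise the test involves an ejection at $\beta$, into some epoch $z_i$. Factor $\chi$ into the part $\varphi$ observed before this ejection and the part observed afterwards. Fix $t_H$, the outcome of $\beta$, and everything outside $\beta$. The second part of $\chi$, multiplied by $F$, is then a function $G(z_i)$ as in Lemma 4.2.

The terms produced by that lemma with $\tau<r$ are tests on the old script. If $\tau=r$, the epoch is constant. A difference of type (B2) then vanishes identically. A difference of type (B3) becomes one of type (B3) at $\beta$ itself, because $\mathcal T$ is closed under enlarging sets and the later observations are the coalition's own recommendations at $\beta$. ∎

*Proof of Proposition 3.4.* Choose any residual execution for each $S$, and compress its script. We claim that the results satisfy $\mathrm{LP}(\mathcal T,\mathcal Z)$ up to a uniformly negligible error.

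- The outcome marginals are the mediators $\hat\nu$, which satisfy (F1) up to negligible error.
- Positions in a seed contain boundedly many symbols, so Lemmas 4.1 and 4.3 give (B1)–(B3).
- Initial views are copied from initial views, which gives (B0).
- Each of the polynomially many original nodes is a residual execution. So some node is listed in $\mathcal Z$ only with negligible probability. Compression copies outcomes between nodes with the same player set, and has polynomial total weight. Hence inadmissible seeds have negligible weight and can be deleted.

We use the following consequence of Farkas' lemma and Hoffman's bound [Hof52]. Suppose a fixed finite system of linear equations and inequalities can be satisfied with arbitrarily small error. Then it is feasible, and every point with error $\eta$ is within $O(\eta)$ of a solution.

So the algorithm does not reject at a sound pair. Moreover, every linear quantity that vanishes on all solutions is negligible for all residual executions. Closing $\mathcal T$ under enlarging sets also preserves soundness. Indeed, a residual execution for $S$ becomes one for $T\subset S$ if we fix the inputs of $S\setminus T$ and silence these players after round $r$. Thus the next pair is sound, and the proposition follows by induction. ∎

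## 5 From Balanced Schemes to Protocols

Fix a balanced fallback scheme. An action $\alpha$ is *tight for $b$ at $T$* if $\alpha=d(b)$ for some tight rule $d$ at $T$. When a tight rule exists, these actions are exactly the maximizers of $h(b,\cdot)$ in (1).

A strategy in the script game is *tight* if it ejects only into sets at which the deviator has a tight rule, and always ends with a tight action. It suffices to consider pure strategies. Write $\mathrm{gain}(\xi;v)$ for the contribution to the gain of $\xi$ from the scripts with initial view $v$. The *defect* of a family of signed laws is the supremum of
$$\sum_v|\mathrm{gain}(\xi;v)|$$
over all deviators and tight strategies $\xi$.

The family $Q_S$ has defect zero. To see this, sum (B3) over the continuations without ejection. It follows that $\mathrm{val}(I,d)$ is the same for all tight $d$, at every position. This common value is additive over the next observation, is unchanged by a tight ejection by (B2), and is initially zero by (B1).

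### 5.1 Dilution

We construct probability distributions $\Lambda_S(\cdot\mid t)$ on scripts by induction on $|S|$. For singletons, $\Lambda_S=\nu_S$. For larger $S$, suppress $t$ and let $\rho=\bigotimes_{j\in S}\Lambda_{S\setminus j}$, a distribution on epochs. Given $\varepsilon>0$, put $\lambda_m=\varepsilon(1-\varepsilon)^{m-1}$ and define the *reference law*
$$R=\sum_{m\ge1}\lambda_m\sum_a\nu_S(a)\;\rho^{\,m+\ell-1}\,[K(a)].$$
A sequence ending in $K(a)$ is understood to have outcome $a$. Thus $R$ consists of independent dummy epochs followed, at a hidden time, by the true outcome.

**Lemma 5.1 (Dilution).** *For all large $\kappa$ there are an inverse polynomial $\varepsilon$ and distributions $\Lambda_S(\cdot\mid t)$ such that:*

1. *the outcome has law $\nu_S$, and $E_0$ has law $\rho$ and is independent of the body;*
2. *$\Lambda_S=(1\pm o(1))R$ uniformly on all scripts, with equality on scripts of length $\ell$;*
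3. *$\varepsilon=o(\rho(E))$ for every admissible standard epoch $E$;*
4. *the defect of $\Lambda_S$ is negligible;*
5. *$\Lambda_S$ can be sampled in polynomial time, up to negligible error.*

*Proof.* By the inductive hypothesis (1), the bodies of a $\rho$-epoch are independent, and the law of each depends only on the types of its owner. In particular, the law of a view does not depend on $t_H$. By hypothesis (2), every admissible standard body has probability at least $1/\mathrm{poly}(\kappa)$, and this probability is exactly computable. If $\nu_S(a)>0$, then $K(a)$ is admissible, since it occurs in a seed in the support of $Q_S$. We sum only over such $a$.

**Step 1: a signed solution.** Write $Q_S=\sum_aq_a[K(a)]$, where $q_a$ is a signed measure on sequences of $\ell-1$ epochs. The measure $D_a=q_a-\nu_S(a)\rho^{\ell-1}$ has mass zero. Put
$$\Psi=\sum_{m\ge1}\lambda_m\,\rho^mQ_S=R+\sum_{m,a}\lambda_m\,\rho^mD_a[K(a)].$$

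Consider a tight strategy against $\rho^mQ_S$. Suppose it ejects into one of the first $m$ epochs. Given its initial view, the entered script is independent of the other observations. By (B0), the law of those observations does not depend on $t_H$. These ejections therefore contribute $O(m)$ times the largest defect of a $\Lambda_{S\setminus j}$. All other plays continue as tight strategies against $Q_S$, and contribute zero. So $\Psi$ has negligible defect for every inverse polynomial $\varepsilon$.

**Step 2: delaying the correction.** The correction in $\Psi$ may be much larger than $R$. We spread it over many lengths.

Fix $a$. Let $\rho_B$ be the law of $\mathrm{mix}_B(E,K(a))$ for $E\sim\rho$. In this proof, $\Delta_V$ denotes $\sum_{B\subseteq V}(-1)^{|V\setminus B|}\rho_B$. In particular, $\Delta_\emptyset=\rho$. For rates $\varepsilon_0,\dots,\varepsilon_{|S|}\in(0,1)$, chosen below, define signed measures $W_U$ for $U\subseteq S$ by
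$$W_U=\varepsilon_{|U|}\,\rho_{S\setminus U}[K(a)]+(1-\varepsilon_{|U|})\sum_{V\subseteq S\setminus U}\Delta_V\,W_{U\cup V}.\tag{2}$$
To solve (2), expand the term $V=\emptyset$ as a geometric series and use downward induction on $U$. Each $W_U$ has finite total variation and mass one. By (M3), its first epoch has law $\rho_{S\setminus U}$, whatever the rates are. Put
$$\Phi=R+\sum_{m,a}\lambda_m\,\rho^mD_a[K(a)]\,W_\emptyset.$$

*Claim.* Suppose a deviator has just seen $K(a)$ and declined to eject, and the remaining epochs have law $W_\emptyset$. Let $b=a_{C\cap S}$. For any tight continuation, the integral of $w_k$ equals
$$\sum_\alpha c_\alpha\, w_k(t_H,a_H,\alpha).$$
Here $\alpha$ ranges over the actions tight for $b$ at $S$. The coefficients sum to one and do not depend on $t_H$ or $a_H$.

To prove the claim, note that by (M1) the view law of $\rho_B$ depends only on $s$, $b$ and $B\cap C$. Plays with no ejection, and plays that eject into the preceding epoch $K(a)$, have honest outcome $a_H$. Their weights do not depend on $t_H$ or $a_H$.

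Now consider an ejection into a given epoch of $W_\emptyset$. Earlier epochs matter only through their views. So terms in which an earlier $V$ meets $H$ vanish, and we may assume that the current state $U$ is contained in $C$. If the given epoch comes from the first term of (2), it has law $\rho_{S\setminus U}$, and (M2) applies.

Otherwise, this epoch and the next have joint law
$$(1-\varepsilon_{|U|})\sum_{V\subseteq S\setminus U}\Delta_V\;\rho_{S\setminus(U\cup V)}.$$
The second epoch matters only through its view, whose law depends on $V$ only through $V'=V\cap C$. Summing over $V\cap H$, with $V'$ fixed, replaces $\Delta_V$ by
$$\sum_{B\subseteq V'}(-1)^{|V'\setminus B|}\rho_{B\cup H}.$$
So (M2) applies again.

In every case the play after the ejection is as in $K(a)$. The honest outcome is $a_H$, and the observations are determined by $b$. The final action is tight at $S$ by (F2). The coefficients sum to the mass of $W_\emptyset$, which is one. This proves the claim.

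We now compare $\Phi$ and $\Psi$ for a fixed tight strategy and initial view. Plays that eject no later than on seeing the displayed epoch $K(a)$ contribute equally, since $W_\emptyset$ has mass one. For the other plays, fix $m$ and the views up to that epoch. These views determine $b$.

By the claim, the difference is a combination of integrals of $w_k(t_H,a_H,\alpha)-w_k(t_H,a_H,\alpha')$, with both actions tight for $b$. The integrals are taken against $\sum_a\rho^mD_a[K(a)]$, restricted to the fixed views, and summed over $t_H$. The part coming from $q_a$ vanishes by (B3). The part coming from $\nu_S(a)\rho^{\ell-1}$ is a multiple of $h(b,\alpha)-h(b,\alpha')=0$. So $\Phi$ has the same defect as $\Psi$.

**Step 3: $\Phi$ is almost positive.** Fix the length $L$ and the outcome $a$. Under $R$, the epochs $E_0,\dots,E_{L-1}$ are then independent with law $\rho$. Let $f=d\Phi/dR$. Expanding (2) writes $f-1$ as a sum of terms. Each term has:

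- the block $D_a[K(a)]$, ending at time $\sigma_0=m+\ell-1$;
- factors $\Delta_{V_1},\dots,\Delta_{V_q}$, for disjoint nonempty sets $V_i$, at times $\sigma_0<\sigma_1<\dots<\sigma_q\le L-2$;
- the factor $\rho_{S\setminus U}$ at time $L-1$, where $U=V_1\cup\dots\cup V_q$.

All other epochs have law $\rho$. The term is a coefficient times the product of the densities of the listed factors. There are boundedly many factors, so a polynomial $M\ge1$ bounds the absolute value of any product of these densities. We also choose $M$ so that $\rho(E)\ge1/M$ for all admissible standard epochs $E$ and all $t$.

Set
$$\Pi_u=\prod_{i<u}\varepsilon_i^{-1},\qquad\varepsilon_u=(\kappa M^2\Pi_u)^{-2},\qquad\varepsilon=\varepsilon_{|S|}/2.$$
These rates are inverse polynomials, and property (3) holds.

Put $u_i=|V_1\cup\dots\cup V_i|$ and $u=u_q$. The coefficient of the term is
$$(1-\varepsilon)^{-(L-\sigma_0)}\;\varepsilon_u(1-\varepsilon_u)^{L-2-\sigma_q}\prod_{i=1}^q(1-\varepsilon_{u_{i-1}})^{\sigma_i-\sigma_{i-1}}.$$
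Since $(1-\varepsilon_i)/(1-\varepsilon)\le1-\varepsilon_i/2$, this is at most
$$O(\varepsilon_u)\,(1-\varepsilon_u/2)^{L-\sigma_q}\prod_{i=1}^q(1-\varepsilon_{u_{i-1}}/2)^{\sigma_i-\sigma_{i-1}}.$$

Group the terms by $U$. In each group, factor out the density at time $L-1$, which is at most $M$. Let $Y_\sigma$ be the sum of what remains of the terms with $\sigma_q=\sigma$. Summing geometric series over the earlier gaps gives
$$|Y_\sigma|\le O(M\Pi_u\varepsilon_u)(1-\varepsilon_u/2)^{L-\sigma}.$$
The squares of these bounds sum to $O(M^2\Pi_u^2\varepsilon_u)=O((\kappa M)^{-2})$.

If $U\ne\emptyset$, then $Y_\sigma$ depends only on $E_0,\dots,E_\sigma$. It has mean zero given the earlier epochs, because $\Delta_{V_q}$ has mass zero. If $U=\emptyset$, then $Y_\sigma$ depends on $\ell$ consecutive epochs and has mean zero, because $D_a$ has mass zero. In that case, splitting by $\sigma$ modulo $\ell$ gives $\ell$ sums of independent variables. Azuma's inequality, applied to each of these boundedly many sums, yields
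$$\Pr_R\big[|f-1|>x\;\big|\;L,a\big]\le O(1)\,e^{-\Omega(\kappa^2x^2)}\qquad(x>0),$$
uniformly in $L$ and $a$.

Clip $f$ to the interval $[1-\kappa^{-1/2},1+\kappa^{-1/2}]$. Integrating the tail bound shows that this changes $f$ negligibly in $L^1$. Renormalize for each $(L,a)$, and let $\Lambda_S$ have the resulting density with respect to $R$. It is negligibly close to $\Phi$ in total variation, which gives (4).

The function $f$ does not involve $E_0$, since $m\ge1$. It equals $1$ when $L=\ell$. This gives (1) and (2). Finally, $f$ has $\mathrm{poly}(L)$ terms and involves only the probabilities of standard bodies. So it is efficiently computable, and rejection sampling given $(L,a)$ proves (5). ∎

### 5.2 Strategies that are not tight

**Lemma 5.2.** *Against $\Lambda_S$, the quantity $\sum_v\max\{\mathrm{gain}(\xi;v),0\}$ is negligible, uniformly over all deviators with $H\subseteq S$ and all strategies $\xi$.*

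*Proof.* We first show that each position $I$, at a node with set $T$, has a weight $\omega(I)$ that does not depend on $t_H$ and satisfies
$$\Pr[I,\text{ the current node has outcome }a]=(1\pm o(1))\,\omega(I)\,\nu_T(a\mid t_T).\tag{3}$$
The error is uniform. At a final position, $a$ is restricted to agree with the observed $b$.

We use induction on $|S|$. By Lemma 5.1(2), we may replace $\Lambda_S$ by $R$. Let $P$ be the view law of $\rho$. At opening and final positions of the root, (3) is immediate.

At a decision position with views $v_0,\dots,v_\tau$, take $\omega=\Pr[L>\tau]\prod_{i\le\tau}P(v_i)$. The event $L>\tau$ contributes exactly $\omega\,\nu_S(a\mid t)$. The event $L=\tau$ contributes only if $v_\tau=\mathrm{view}_C(K(a))$. Its relative contribution is then $O(\varepsilon/P(v_\tau))$, which is $o(1)$ by Lemma 5.1(3). After an ejection, the entered script has law $\Lambda_{S\setminus j}$ conditioned on its initial view. So (3) follows by induction.

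Let $\bar P(I)$ be the average over $t_H$ of the probability of $I$. Let $d_T$ be a best rule against $\nu_T$, with gain $g_T\le0$. By (3),
$$\mathrm{val}(I,d_T)=\bar P(I)\,(g_T\pm o(1))$$
at opening and decision positions. At final positions, no action improves on $d_T$ by more than $o(\bar P(I))$. An action that does not maximize $h(b,\cdot)$ does no better than $d_T$ once $\kappa$ is large, because its loss in $h$ is at least a positive constant.

Each play has fewer than $n$ ejections. An ejection from $T$ to $T'$ at a position $J$ changes the value by $\bar P(J)(g_{T'}-g_T\pm o(1))$. By telescoping, every continuation from an opening position $I$ with set $T$ has gain at most
$$\bar P(I)\Big(\max_{H\subseteq T'\subseteq T}g_{T'}+o(1)\Big).\tag{4}$$
If the deviator has no tight rule at $T$, then by (F2) this maximum is a negative constant. This proves the lemma when there is no tight rule at $S$.

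Otherwise, modify $\xi$ wherever it first makes a move that is not tight. At such a position, stay in the current node until it ends and use $d_T$. If the move was an ejection, the gain does not decrease, by (4) and $g_T=0$. If it was a final action, the gain does not decrease either, as shown above. The modified strategy is tight, and it is at least as good for every initial view. The lemma now follows from Lemma 5.1(4). ∎

### 5.3 Removing the dealer

*Proof of Proposition 3.5.* We distribute a script by the method of [BOO10, BLOO11]. Let $J$ be a polynomial that exceeds all node lengths except with negligible probability. In the exceptional case we use a fixed standard script.

Define player $i$'s *share* of a script for $T\ni i$ recursively. If $T=\{i\}$, the share is the action. Otherwise it contains $i$'s shares of $X_{0,j}$ for $j\ne i$. For each $\tau=1,\dots,J$, it also contains a private one-time pad and a signed $|T|$-out-of-$|T|$ additive share of a *record*.

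The record for step $\tau$ contains a flag that says whether $\tau\le L$. For each $i\in T$, it also contains a payload encrypted under $i$'s pad. If $\tau\le L$, this payload consists of $i$'s shares of the scripts $X_{\tau,j}$, $j\neq i$. Otherwise it is $a_i$. All strings are padded to fixed lengths. Signatures cover the address of the node, the step and the player. The nesting depth is less than $n$, so shares have polynomial size.

The protocol starts with $S=N$ and has two phases.

1. The players in $S$ compute, with identifiable abort, the functionality that receives $t_S$, samples a script from $\Lambda_S(\cdot\mid t_S)$, generates a signature key pair, and distributes the shares and the verification key. If $j$ is named in an abort, they restart with $S\setminus j$. A lone player samples from its own mediator.
2. At step $\tau$ of the current node, its players broadcast their shares of the record. If some share is missing or invalid, they eject the least offender $j$ and move to $X_{\tau-1,j}$. Otherwise they decrypt their payloads. At step $L+1$ they play the decrypted actions.

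Condition (a) of Definition 2.1 follows from Lemma 5.1(1) and (F1).

For (b), replace the secure computations by their ideal versions, and exclude forgeries. This changes gains negligibly. If $T\not\subseteq C$, the coalition's additive shares of unopened records are uniform. Opening a record reveals only the flag and the coalition's own payloads. By induction on $|T|$, the coalition's shares of an epoch can therefore be simulated from its view of that epoch.

So any behavior in the second phase is simulated by a strategy in the script game. An abort at step $L+1$ leads into $K(a)$. It leaves $a_H$ unchanged, and the remaining interaction can be simulated from $a_{C\cap T}$.

In the first phase, the coalition chooses a report, sees data that can be simulated from its initial view, and may abort. The law of this view does not depend on $t_H$. By Lemma 5.2, the executions in which it continues contribute at most a negligible gain. The executions in which it aborts contribute at most a negligible gain by induction on $|S|$. This proves (b). ∎

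## A Missing proofs

*Proof of Lemma 2.2.* Let $X$ be the honest utility and $Y$ the utility of a deviation. Both are bounded. Suppose that $\mathbb EY-\mathbb EX\ge\kappa^{-c}$ infinitely often, for some $c\ge1$. For every $\hat c>3c$, Hoeffding's inequality gives $\Pr[\bar Y>\bar X]\to1$ along those $\kappa$. So dominance fails for the constant $3c$.

Conversely, suppose that $\mathbb EY-\mathbb EX\le\eta$ with $\eta\ge0$ negligible, and that $\mathrm{Var}\,X$ is bounded below. Apply the Berry–Esseen theorem to $m$ independent copies of $Y-X$, with $X$ and $Y$ independent. It gives
$$\Pr[\bar Y\ge\bar X]-\Pr[\bar X\ge\bar Y]\le O(\eta\sqrt m+m^{-1/2}).$$
For $m=\kappa^{2\lceil c\rceil+1}$, this is eventually less than $\kappa^{-c}$. ∎

*Running time in Theorem 3.3.* For fixed $n$, there are polynomially many seeds, positions and deviators. Only the rules are exponentially many.

For each $(S,k)$, introduce variables $z_b$. Express the gain inequalities of (F1) as $z_b\ge h(b,\alpha)$ for all $b,\alpha$, together with $\sum_bz_b\le0$. A rule $d$ has gain zero on all solutions exactly when all solutions satisfy $\sum_bz_b=0$ and $z_b=h(b,d(b))$ for every $b$. So these rules form a product set, possibly empty, which polynomially many linear programs determine.

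After closing under enlargement, the rules listed at $(S,k)$ form a union of at most $2^n$ product sets. Equations (B1)–(B3) are linear in the indicator vectors of the graphs of the rules. It therefore suffices to impose them for one member of each product set and its single-coordinate variations within that set.

The product sets and $\mathcal Z$ only grow, so there are polynomially many iterations. The coefficients of every system come directly from the game. ∎

## B Applications

Throughout this appendix we assume oblivious transfer, and $\mu$ is an ideal equilibrium.

Let $P_S$ be the polytope of mediators for $S$ against which all gains are at most zero. Fixing one player's report and deleting that player's action maps $P_S$ into $P_{S\setminus j}$. So every $P_S$ is nonempty.

Put $\nu_N=\mu$. For $S\ne N$, choose a rational $\nu_S$ in the relative interior of $P_S$. A rule is then tight at $S\neq N$ exactly when its gain vanishes on all of $P_S$. Likewise, $\nu_S$ has the largest support in $P_S$. Hence (F1) and (F2) hold, and $K(a)$ is admissible whenever $\nu_S(a\mid t)>0$. We call this family *canonical*.

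### B.1 Two players

Let $n=2$. Let $\mathcal F_i$ be the set of functions $f(t_i,a_i)=w_k(t_i,a_i,\alpha)$, for deviators with $H=\{i\}$, that satisfy
$$\sum_{t_i,a_i}\nu(a_i\mid t_i)f(t_i,a_i)=0\qquad\text{for all }\nu\in P_{\{i\}}.$$
These are the payoff functions on which player $i$ cannot punish the opponent without rewarding some other deviation.

**Theorem B.1.** *Suppose $p$ has full support. Then $\mu$ is implementable if and only if*
$$\sum_{t,a}\mu(a\mid t)\,f(t_1,a_1)\,g(t_2,a_2)=0\qquad\text{for all }f\in\mathcal F_1,\ g\in\mathcal F_2.\tag{5}$$

*Proof.* An epoch is a pair $(x,y)\in A_1\times A_2$. Player 1 sees $x$, and player 2 sees $y$.

($\Rightarrow$) Take a balanced scheme. The members of $\mathcal F_1$ and $\mathcal F_2$ are tight in it. Let $\langle\cdot\rangle$ denote integration against $Q_N$, summed over all $t$, and suppress the types. Applying (B2) to each player, for each report, gives
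$$\langle f(x^\tau)g(y^\tau)\rangle=\langle f(a_1)g(y^\tau)\rangle=\langle f(x^{\tau+1})g(y^\tau)\rangle=\langle f(x^{\tau+1})g(a_2)\rangle=\langle f(x^{\tau+1})g(y^{\tau+1})\rangle.$$
At $\tau=0$, this common value equals $\langle f(x^0)g(a_2)\rangle$ by (B2), which is zero by (B1). At the last epoch, it is the left side of (5).

($\Leftarrow$) Use the canonical family, with singleton mediators $\nu_1$ and $\nu_2$. For $g\in\mathcal F_2$, define on the support of $\nu_2$
$$\bar g(t_2,y)=g(t_2,y)-\sum_{y'}\nu_2(y'\mid t_2)g(t_2,y'),\qquad Z_g(t_1,x)=\sum_{t_2,y}\mu(x,y\mid t)\,\bar g(t_2,y).$$
For each fixed report of the other player, the marginal of $\mu$ on player $i$ lies in $P_{\{i\}}$. This gives $\sum_xZ_g(t_1,x)=0$. Together with (5), it also gives $\sum_{t_1,x}Z_gf=0$ for all $f\in\mathcal F_1$.

Choose $g_1,\dots,g_m$ such that the $\bar g_j$ form a basis of the span of all the $\bar g$. Choose dual functions $z_j$ on the support of $\nu_2$ with $\sum_yz_j(t_2,y)=0$ for every $t_2$. This is possible because no nonzero centered function is constant in $y$ for every $t_2$. Put
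$$\zeta(x,y\mid t)=\sum_jZ_{g_j}(t_1,x)\,z_j(t_2,y).$$
Both marginals of $\zeta$ vanish, and
$$\sum_{t_2,y}\zeta\,g=Z_g,\qquad\sum_{t_1,x}\zeta\,f=0.\tag{6}$$

Consider the seed with epochs $(x^0,y^0),(x^1,y^0),(x^1,y^1),a,\dots,a$. Give it the weight
$$\nu_1(x^0)\Big(\nu_2(y^0)\,\mu(a)\,\mathbf 1_{(x^1,y^1)=a}+\zeta(x^1,y^0)\,\nu_2(y^1)\,\nu_1(a_1)\,\nu_2(a_2)\Big).$$
The second term contributes only to expressions that involve both $x^1$ and $y^0$. In the first term, each player sees only independent local samples and its own recommendation. So the outcome law is $\mu$, and (B0), (B1) and (B3) hold at the root.

We check (B2). Suppose player 1 leaves at step 1 or 2. The first term changes the value by $-\nu_1(x^0)Z_g(t_1,x^1)$, and by (6) the second term cancels this change. Suppose player 2 leaves at step 1. Then the value is zero both before and after. If player 2 leaves at step 2 or 3, the first term makes no change, and the second contributes zero by (6). Later departures change nothing.

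Finally, (B3) at the singleton nodes follows from (B2) and from (B3) at the root. ∎

**Example.** Let the types $\theta_i$ be independent uniform signs, and let the actions be signs. Put $u_1=\theta_1a_2$ and $u_2=\theta_2a_1$. Recommending a common fair sign is an ideal equilibrium. Every biased fallback rewards one type of the opponent, so $a_i/4\in\mathcal F_i$, and (5) fails. If the types are publicly known instead, both sets $\mathcal F_i$ are empty, and the mediator is implementable. The results of Cleve and Blum thus correspond to the two sides of one criterion.

### B.2 Only large coalitions need punishment

**Theorem B.2.** *Suppose that for every player $j$ there is a mediator in $P_{N\setminus j}$ against which every deviator with $j\in C$ and $|C|\ge n/2$ has strictly negative gain under every rule. Then $\mu$ is implementable.*

*Proof.* Take the canonical family. By the hypothesis and (F2), only coalitions with $|C|<n/2$ have tight rules at proper subsets.

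We construct $Q_S$ by induction. Repeating the last epoch of a seed makes it standard. This preserves (B0)–(B3), because the only new ejections lead into a constant epoch. Let $E_0$ have the product of the laws $Q_{S\setminus j}$, extended in this way. Draw $a\sim\nu_S$ independently. Obtain $E_1$ from $E_0$ by replacing each body whose owner has more than $n/2$ members with the corresponding body of $K(a)$. Let all later epochs equal $K(a)$.

By induction, the law of $\mathrm{view}_C(E_0)$ depends only on $t_{C\cap S}$, for every set $C$. All observations at the root are determined by this view and by $a_{C\cap S}$. This gives (B0), (B1), and (B3) at the root.

The remaining equations concern coalitions with $|C|<n/2$. Such a coalition sees nothing new in $E_1$. For an ejection at step 1, both sides of (B2) are zero, and the equations inside the entered node hold by induction. After a later ejection, play is as in $K(a)$, because $|H|>n/2$. There (B2) is trivial, and (B3) reduces to (B3) at the root. ∎

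### B.3 Game-theoretically fair sampling

Suppose $n$ parties must agree on a sample from a rational distribution on a finite set $\Omega$. Each coalition $C$ in a given family has rational utilities on $\Omega$. A protocol is *game-theoretically fair* if, up to negligible error, the honest parties still agree when such a coalition deviates, and the coalition cannot increase any of its utilities.

**Corollary B.3.** *For fixed $n$, the existence of a game-theoretically fair protocol is decidable in polynomial time, for arbitrary distributions, utilities and families of coalitions.*

*Proof.* Take trivial types and $A_i=\Omega$, and let $\mu$ recommend the same sample to everyone. For each utility $u$ of $C$, list the pair $(C,u(a_i))$ for some $i\notin C$. Also list $C$ with the indicator that two players outside $C$ disagree. Implementations of $\mu$ are exactly the fair protocols, so Theorem 3.3 applies. ∎
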